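\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\newcommand\BBR{{\mathbb R}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\CO{{\mathcal O}}
\newcommand\Av{\operatorname{Av}}
\newcommand\spn{\operatorname{span}}
\newcommand\id{{\mathrm{id}}}
\newcommand\inverse{^{-1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

\title{On the $\Sigma^1$-conjecture for Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study the Bieri--Neumann--Strebel invariant of an Artin group by means
  of averaging operators attached to its dihedral parabolic subgroups. We
  show that the description of this invariant conjectured by Almeida and
  Kochloukova fails for a group with four generators, and that it holds
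  whenever no edge of the defining graph is labelled $4$. More precisely, we
  determine all sets of labels that admit a counterexample.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Suppose that $\Gamma$ is a finite simple graph with vertex set $S$, and that
each edge $e=\{s,s'\}$ carries an integer label $\ell(e)=\ell(s,s')\geq 2$.
The Artin group $A=A_\Gamma$ is generated by $S$, with one relation
\[
  ss's\cdots = s'ss'\cdots \qquad\text{($\ell(s,s')$ letters on each side)}
\]
for each edge. Let $X$ be the Cayley graph of $A$, with edges $\{g,gs\}$ for
$g\in A$ and $s\in S$. A \emph{character} is a non-zero homomorphism
$\chi\colon A\to\BBR$, and $[\chi]$ denotes the set of its positive
multiples. Given $\chi$ and $r\in\BBR$, let $X_r$ be the full subgraph of
$X$ on the elements $g$ with $\chi(g)\geq r$. The Bieri--Neumann--Strebel
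invariant $\Sigma^1(A)$ is the set of all $[\chi]$ for which $X_0$ is
connected. It governs finite generation of kernels: if $\chi(A)=\BBZ$, then
$\ker\chi$ is finitely generated if and only if both $[\chi]$ and $[-\chi]$
lie in $\Sigma^1(A)$ (see \cite{BNS,Str}).

Meier, Meinert, and VanWyk \cite{MMV} found a condition on $\Gamma$ and
$\chi$ that is sufficient for $[\chi]\in\Sigma^1(A)$. Almeida and
Kochloukova \cite{AK1} conjectured that it is also necessary, and this
statement has become known as the $\Sigma^1$-conjecture. It has been
verified when $\Gamma$ has circuit rank at most two \cite{Mei,AK1,Alm}, and
when all labels are even and every cycle of even length contains a label $2$
\cite{Koc}. Escart\'in-Ferrer and Mart\'inez-P\'erez \cite{EM} have proved
it when a single prime divides $\ell/2$ for all even labels $\ell>2$. See
\cite{AK2,AL,EF} for further special families, and \cite{AEM} for recent
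work on $\Sigma$-invariants of Artin groups.

In this note we settle the conjecture. It is false for a group with four
generators. On the other hand, it is true for graphs of arbitrary shape
provided that no edge labelled $4$ meets an edge with a label in
$\{6,10,14,\dots\}$. Together these two facts decide, for every set of
labels, whether the conjecture holds for all Artin groups with those labels.

Our argument bears some resemblance to that of Douglass, Pfeiffer, and R\"ohrle \cite{DPR},
who completed the proof of Felder and Veselov's description \cite{FV} of the
invariants in the cohomology of a Coxeter arrangement complement. These
invariants form the complex cohomology of a spherical Artin group. In
\cite{DPR} the problem is split over the parabolic subgroups. Only those
containing $-1$ can contribute, and each does so through one class in top
degree. The fate of this class is decided by averaging it, and it is lost
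when some group element changes its sign. We are concerned with first
cohomology with coefficients twisted by $\chi$. The subgroups that matter
are now dihedral subgroups containing $-1$. Each contributes one averaging
operator, and both halves of our theorem come from vectors whose sign is
changed by suitable group elements. The main results and the reduction to
averages are in \S\ref{sec:2}. The representation needed for the positive
half is constructed in \S\ref{sec:3}, which ends with further
counterexamples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and main results}\label{sec:2}

We begin with the terminology in which the conjecture is phrased.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Almeida--Kochloukova conjecture}

Fix a character $\chi$. The ends of an edge with odd label are conjugate in
$A$, so $\chi$ takes the same value on them. A vertex $s$ is \emph{dead} if
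$\chi(s)=0$, and \emph{living} otherwise. An edge $\{u,v\}$ is \emph{dead}
if its label is even and at least $4$, and $\chi(u)+\chi(v)=0$. The
\emph{living subgraph} $\Gamma_\chi$ is obtained from the full subgraph on
the living vertices by deleting the dead edges. It is \emph{dominant} if
every dead vertex is adjacent in $\Gamma$ to a living vertex. We use two
results of Meier, Meinert, and VanWyk \cite{MMV}:
\begin{itemize}
\item If $\Gamma_\chi$ is connected and dominant, then
  $[\chi]\in\Sigma^1(A)$.
\item If $[\chi]\in\Sigma^1(A)$, then $\Gamma_\chi$ is dominant.
\end{itemize}
The $\Sigma^1$-conjecture asserts that for every $\Gamma$,
\begin{equation}\label{eq:conj}
  \Sigma^1(A_\Gamma)=\{\,[\chi]\mid
  \text{$\Gamma_\chi$ is connected and dominant}\,\}.
\end{equation}
Set $\CO=\{\,2m\mid \text{$m\geq 3$ is odd}\,\}=\{6,10,14,\dots\}$.

\begin{theorem}\label{thm:main}
  Let $\Gamma$ be a labelled graph.
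  \begin{enumerate}
  \item If no vertex of $\Gamma$ lies both on an edge labelled $4$ and on an
    edge with label in $\CO$, then \eqref{eq:conj} holds.\label{it:true}
  \item Suppose that $\Gamma$ is the complete graph on $u_1,u_2,v_1,v_2$,
    that
    \[
      \ell(u_1,v_1)=\ell(u_1,v_2)=\ell(u_2,v_1)=4,\qquad
      \ell(u_2,v_2)\in\CO,
    \]
    and that the other two labels are arbitrary. Define $\chi(u_i)=-1$ and
    $\chi(v_j)=1$. Then $\Gamma_\chi$ is disconnected, but $[\chi]$ and
    $[-\chi]$ lie in $\Sigma^1(A)$. Thus $\ker\chi$ is finitely generated
    and \eqref{eq:conj} fails.\label{it:false}
  \end{enumerate}
\end{theorem}

The simplest graph in \eqref{it:false} is drawn in Figure~\ref{fig:1}. The
graph itself is not our discovery. It is the first to escape the hypotheses
of \cite{Koc} and \cite{EM}, and to our recollection it has been singled out
in this literature as a test case.

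\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[scale=1.1]
    \node (u1) at (0,2) {$u_1$};
    \node (u2) at (0,0) {$u_2$};
    \node (v1) at (3,2) {$v_1$};
    \node (v2) at (3,0) {$v_2$};
    \draw (u1) -- node[left] {$2$} (u2);
    \draw (v1) -- node[right] {$2$} (v2);
    \draw[dashed] (u1) -- node[above] {$4$} (v1);
    \draw[dashed] (u2) -- node[below] {$6$} (v2);
    \draw[dashed] (u1) -- node[pos=0.2,below] {$4$} (v2);
    \draw[dashed] (u2) -- node[pos=0.8,below] {$4$} (v1);
  \end{tikzpicture}
  \caption{A counterexample, with the dead edges dashed}
  \label{fig:1}
\end{figure}

The two free labels in \eqref{it:false} may be taken to be $4$. The theorem
therefore has the following consequence.

\begin{corollary}\label{cor:labels}
  Suppose $L$ is a set of integers greater than $1$. Then \eqref{eq:conj}
  holds for all graphs with labels in $L$ if and only if $4\notin L$ or
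  $L\cap\CO=\emptyset$.
\end{corollary}

The positive half of the corollary contains the result of \cite{EM} quoted
in the introduction. Indeed, an odd prime excludes the label $4$, and the
prime $2$ excludes the labels in $\CO$.

The proof of Theorem~\ref{thm:main} has two steps. First we translate the
question into one about vectors killed by certain averaging operators. Then
we show that a sign argument rules out such vectors in case
\eqref{it:false}, and that they can be constructed in case \eqref{it:true}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A reduction}

A \emph{dead cut} for $\chi$ is a partition of the living vertices into two
non-empty sets $S_1$ and $S_2$ such that every edge between them is dead.
These edges are called \emph{cut edges}. A dead cut exists exactly when
$\Gamma_\chi$ is disconnected.

Set $K=\ker\chi$. For a cut edge $e=\{u,v\}$, with $u\in S_1$ and
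$v\in S_2$, define
\[
  m_e=\ell(e)/2,\qquad g_e=vu\in K,\qquad
  \Av_e=1+g_e+\dots+g_e^{m_e-1}\in\BBZ K.
\]
We omit the factor $1/m_e$ in order to work over $\BBZ$. The Coxeter group
of the edge $e$ contains $-1$, and the relation $(vu)^{m_e}=(uv)^{m_e}$ is
the top cell of the classifying complex of the corresponding Artin group.
Its Fox derivative with respect to $v$ is $(1-u)\Av_e$. The same sums appear,
with commutative coefficients, in \cite{Koc,EM}.

The first lemma gives a criterion for membership in $\Sigma^1(A)$. Its last
step is the usual path lifting argument of \cite{BNS,Str}.

\begin{lemma}\label{lem:in}
  Suppose that $(S_1,S_2)$ is a dead cut with $S=S_1\cup S_2$, that $S_1$
  and $S_2$ span connected subgraphs of $\Gamma$, and that $\chi$ equals
  $-1$ on $S_1$ and $1$ on $S_2$. If the elements $\Av_e$ generate $\BBZ K$
  as a left ideal, then $[\chi]\in\Sigma^1(A)$.
\end{lemma}

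\begin{proof}
  Call $\chi(g)$ the level of $g$. Every edge of $X$ changes the level by
  $1$. The neighbours of $h\in K$ at level $1$ are the elements $hv$ with
  $v\in S_2$ and $hu\inverse$ with $u\in S_1$.

  If $v,v'\in S_2$ are adjacent in $\Gamma$, then the two sides of their
  relation give paths in $X_1$ from $hv$ and from $hv'$ to a common vertex.
  Since $S_2$ spans a connected subgraph, all the elements $hv$ lie in one
  component $P(h)$ of $X_1$. Using the inverses of the relations, we see in
  the same way that all the elements $hu\inverse$ lie in one component
  $Q(h)$ of $X_1$.

  Let $F$ be the free abelian group on the components of $X_1$. The
  functions $K\to F$ form a left $\BBZ K$-module by the rule
  $(gf)(h)=f(hg)$. Consider the function $f=P-Q$.

  Let $e=\{u,v\}$ be a cut edge, and write $g=g_e$ and $m=m_e$. Because
  $hgu\inverse=hv$, we have $Q(hg)=P(h)$ for all $h\in K$. Hence the average
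  of $f$ telescopes:
  \[
    (\Av_e f)(h)=\sum_{k=0}^{m-1}\bigl(Q(hg^{k+1})-Q(hg^k)\bigr)
    =Q(hg^m)-Q(h).
  \]
  By the relation for $e$,
  \[
    hg^mu\inverse=hu\inverse(uv)^m=hu\inverse(vu)^m.
  \]
  The path that starts at $hu\inverse$ and spells $(vu)^m$ stays at the
  levels $1$ and $2$. Therefore $Q(hg^m)=Q(h)$, and so $\Av_ef=0$. The
  annihilator of $f$ is thus a left ideal containing every $\Av_e$, and the
  hypothesis gives $f=0$.

  This shows that any two neighbours at level $1$ of a vertex at level $0$
  are joined in $X_1$. By translation, any two neighbours at level $n+1$ of
  a vertex at level $n$ are joined in $X_{n+1}$. Now take a path in $X$
  between two vertices of $X_0$, and suppose its lowest level is $n<0$. Each
  of its vertices at level $n$ lies between two vertices at level $n+1$, and
  so it can be bypassed in $X_{n+1}$. After $|n|$ rounds we reach a path in
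  $X_0$.
\end{proof}

For the opposite direction, let $(S_1,S_2)$ be any dead cut for any
character $\chi$. Let $W$ be the Coxeter group generated by involutions
$s\in S_1\cup S_2$, subject to the relations
\begin{itemize}
\item $(ss')^{\ell(s,s')}=1$ for each edge $\{s,s'\}$ within $S_1$ or within
  $S_2$, and
\item $(vu)^{m_e}=1$ for each cut edge $e=\{u,v\}$.
\end{itemize}
Thus the labels of the cut edges are halved. (The device of killing
$(vu)^{m_e}$ is already used in \cite{AK1}.) An edge from a dead vertex to a
living vertex has an even label. Hence there is a homomorphism $A\to W$ that
sends each living vertex to itself and each dead vertex to $1$. In
particular, $\Av_e$ acts on every $W$-module.

\begin{lemma}\label{lem:out}
  Suppose that some $\BBR W$-module $E$ contains a vector $x\neq0$ such that
  $\Av_ex=0$ for all cut edges $e$. Then $[\chi]\notin\Sigma^1(A)$.
\end{lemma}

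\begin{proof}
  Let $M=\bigoplus_{r\in\BBR}t^rE$ be the space of finite sums
  $\sum t^ry_r$ with $y_r\in E$. For $s\in S$ define an affine bijection
  $\varphi_s$ of $M$ by
  \[
    \varphi_s(y)=
    \begin{cases}
      t^{\chi(s)}sy & \text{if $s\in S_1$,}\\
      x+t^{\chi(s)}s(y-x) & \text{if $s\in S_2$,}\\
      y & \text{if $s$ is dead.}
    \end{cases}
  \]
  We check that these maps satisfy the relations of $A$.

  The linear parts define an action of $A$, in which $g$ acts as
  $t^{\chi(g)}g$. The maps $\varphi_s$ with $s\in S_1$ all fix $0$, and
  those with $s\in S_2$ all fix $x$. So the relations within $S_1$ and
  within $S_2$ hold. A relation involving a dead vertex holds because either
  its label is even or both of its vertices are dead. Finally, let
  $e=\{u,v\}$ be a cut edge. Since $\chi(u)+\chi(v)=0$,
  \[
    \varphi_v\varphi_u(y)=g_ey+\bigl(x-t^{\chi(v)}vx\bigr).
  \]
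  In $W$ we have $g_e^{m_e}=1$ and $vg_ev=g_e\inverse$, so the image of
  $\Av_e$ in $\BBR W$ commutes with $v$. Therefore
  \[
    (\varphi_v\varphi_u)^{m_e}(y)=y+\Av_ex-t^{\chi(v)}v\Av_ex=y.
  \]
  The conjugate map $(\varphi_u\varphi_v)^{m_e}$ is then the identity as
  well, and the relation for $e$ holds.

  We obtain an affine action $g\mapsto\varphi_g$ of $A$ on $M$. Set
  $c(g)=\varphi_g(0)$, and let $c_0(g)\in E$ be the coefficient of $t^0$ in
  $c(g)$. For $s\in S$ we have $c(s)\in E+t^{\chi(s)}E$, and so
  \[
    c(gs)-c(g)=t^{\chi(g)}g\,c(s)\in t^{\chi(g)}E+t^{\chi(gs)}E.
  \]
  It follows that $c_0$ is constant on the components of $X_r$ for every
  $r>0$.

  Choose $u\in S_1$ and $v\in S_2$, and choose $a\in\{u,u\inverse\}$ and
  $b\in\{v,v\inverse\}$ with $\chi(a)>0$ and $\chi(b)>0$. Then $c(a)=0$ and
  $c(b)=x-t^{\chi(b)}vx$, whence $c_0(a)=0\neq x=c_0(b)$. So $X_r$ is
  disconnected for $r=\min(\chi(a),\chi(b))$. This graph is $aX_0$ or
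  $bX_0$, and thus $X_0$ is disconnected.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Top degree averages}

By the two lemmas, what matters is whether a non-zero vector can be killed
by all the operators $\Av_e$ at once. The label $4$ is exceptional here. If
$\ell(e)=4$, then $\Av_e=1+g_e$, and a vector killed by $\Av_e$ is simply
negated by $g_e$. Unlike the conditions coming from larger labels, such
conditions can be multiplied together.

\begin{theorem}\label{thm:av}
  Let $(S_1,S_2)$ be a dead cut for $\chi$.
  \begin{enumerate}
  \item Suppose that the ends of some cut edge with label in $\CO$ are
    joined by a path of cut edges labelled $4$. Then the elements $\Av_e$
    generate $\BBZ K$ as a left ideal.\label{it:av1}
  \item Suppose that no vertex in $S_2$ lies both on a cut edge labelled $4$
    and on a cut edge with label in $\CO$. Then there is a finite
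    dimensional $\BBR W$-module containing a vector $x\neq0$ with
    $\Av_ex=0$ for all cut edges $e$.\label{it:av2}
  \end{enumerate}
\end{theorem}

\begin{proof}
  For \eqref{it:av1}, let $I$ be the left ideal generated by the $\Av_e$,
  and let $y$ be the image of $1$ in $\BBZ K/I$. Let $e=\{u,v\}$ be the
  given edge and write the given path as
  $u=u_0,v_0,u_1,v_1,\dots,u_k,v_k=v$, where $u_i\in S_1$ and $v_i\in S_2$.
  Then
  \[
    g_e=v_ku_0=(v_ku_k)(v_{k-1}u_k)\inverse(v_{k-1}u_{k-1})\cdots
    (v_0u_1)\inverse(v_0u_0).
  \]
  Each of the $2k+1$ factors is $g_{e'}^{\pm1}$ for a cut edge $e'$ labelled
  $4$, and so it negates $y$. Hence $g_ey=-y$. Since $m_e$ is odd,
  \[
    0=\Av_ey=y-y+\dots+y=y,
  \]
  and thus $I=\BBZ K$.

  The module in \eqref{it:av2} is constructed in \S\ref{sec:form}, and its
  properties are verified in \S\ref{sec:rel}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
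\subsection{Proof of Theorem \ref{thm:main}}

Suppose $\Gamma$ is as in \eqref{it:true}. By the two results quoted from
\cite{MMV}, it is enough to show that $[\chi]\notin\Sigma^1(A)$ whenever
$\Gamma_\chi$ is disconnected. In that case there is a dead cut, and it
satisfies the hypothesis of Theorem~\ref{thm:av}\,\eqref{it:av2}. Now apply
Lemma~\ref{lem:out}.

Suppose next that $\Gamma$ and $\chi$ are as in \eqref{it:false}. The sets
$S_1=\{u_1,u_2\}$ and $S_2=\{v_1,v_2\}$ form a dead cut, so $\Gamma_\chi$ is
disconnected. The ends of the edge $\{u_2,v_2\}$ are joined by the path
$u_2,v_1,u_1,v_2$, all of whose labels are $4$. By
Theorem~\ref{thm:av}\,\eqref{it:av1} and Lemma~\ref{lem:in}, we have
$[\chi]\in\Sigma^1(A)$. Exchanging the roles of $S_1$ and $S_2$ gives
$[-\chi]\in\Sigma^1(A)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric and combinatorial aspects}\label{sec:3}

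In \S\ref{sec:form} and \S\ref{sec:rel} we assume the hypothesis of
Theorem~\ref{thm:av}\,\eqref{it:av2}. One-dimensional representations are
too rigid for our purpose, because the values they assign to the elements
$g_e$ are tied together around cycles of $\Gamma$. We use instead a doubled
form of Tits' geometric representation \cite[\S5.3]{Hum}, in which every
generator acts as a product of two commuting reflections. The vector $x$ is
negated by all the generators in $S_1$. The second reflection leaves enough
freedom to adjust each cut edge separately.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A doubled reflection representation}\label{sec:form}

For $v\in S_2$, set $c_v=0$ if $v$ lies on a cut edge labelled $4$, and set
$c_v=1/2$ otherwise. To each cut edge $e=\{u,v\}$, with $m=m_e$, we attach
angles $\theta_1,\theta_2$ and real numbers $a_e,b_e$ as follows.
\begin{itemize}
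\item Suppose $c_v=0$. Then $m$ is even, by hypothesis. Set
  $\theta_1=\theta_2=\pi/2$ and $a_e=b_e=0$.
\item Suppose $c_v=1/2$. Then $m\geq3$. Set $\theta_1=\pi/m$ and
  $\theta_2=\lfloor m/2\rfloor\pi/m$, and write $\lambda_i=\cos^2\theta_i$.
  Since $\theta_1\leq\pi/3\leq\theta_2\leq\pi/2$, we have
  $\lambda_1\geq1/4\geq\lambda_2$. So we may set
  \[
    a_e=\tfrac12\sqrt{(4\lambda_1-1)(1-4\lambda_2)},\qquad
    b_e=2\sqrt{\lambda_1\lambda_2}.
  \]
\end{itemize}
In both cases,
\begin{equation}\label{eq:angles}
  \theta_i=k_i\pi/m\qquad\text{for an integer $k_i$ with $0<k_i\leq m/2$.}
\end{equation}
Moreover, the singular values of the matrix
\begin{equation}\label{eq:gram}
  G_e=\begin{pmatrix} c_v&0\\ a_e&b_e\end{pmatrix}
\end{equation}
are $\cos\theta_1$ and $\cos\theta_2$. This is clear in the first case. In
the second case, $G_eG_e^{\mathsf T}$ has trace
$\frac14+a_e^2+b_e^2=\lambda_1+\lambda_2$ and determinant
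$b_e^2/4=\lambda_1\lambda_2$. The essential feature is that the first row of
$G_e$ depends only on $v$.

Let $E$ be the real vector space with a basis consisting of a vector $x$, a
vector $\alpha_u$ for each $u\in S_1$, and two vectors $\beta_v,\gamma_v$
for each $v\in S_2$. Define a symmetric bilinear form $B$ on $E$ by the
following rules:
\begin{itemize}
\item $B(z,z)=1$ for each basis vector $z$;
\item $B(\alpha_u,\alpha_{u'})=-\cos(\pi/\ell(u,u'))$ for each edge
  $\{u,u'\}$ within $S_1$;
\item $B(\beta_v,\beta_{v'})=B(\gamma_v,\gamma_{v'})=-\cos(\pi/\ell(v,v'))$
  for each edge $\{v,v'\}$ within $S_2$;
\item $B(x,\beta_v)=c_v$ for each $v\in S_2$;
\item $B(\alpha_u,\beta_v)=a_e$ and $B(\alpha_u,\gamma_v)=b_e$ for each cut
  edge $e=\{u,v\}$;
\item all other pairs of basis vectors are orthogonal.
\end{itemize}
The form $B$ may be indefinite or degenerate. For $z\in E$ with $B(z,z)=1$,
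let $r_z$ be the reflection $y\mapsto y-2B(y,z)z$. Define
\[
  \rho(u)=r_xr_{\alpha_u}\quad(u\in S_1),\qquad
  \rho(v)=r_{\beta_v}r_{\gamma_v}\quad(v\in S_2),
\]
and set $E_u=\spn\{x,\alpha_u\}$ and $E_v=\spn\{\beta_v,\gamma_v\}$. The
displayed bases of these planes are orthonormal. Thus $\rho(s)$ is the
involution that acts as $-1$ on $E_s$ and as $1$ on $E_s^\perp$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The relations}\label{sec:rel}

We show that $\rho$ is a representation of $W$ and that $\Av_ex=0$ for every
cut edge. We use the standard fact that if $B(z,z)=B(z',z')=1$ and
$B(z,z')=\pm\cos\theta$ with $0<\theta\leq\pi/2$, then $B$ is positive
definite on $\spn\{z,z'\}$, and $r_zr_{z'}$ rotates this plane through
$\pm2\theta$ and fixes its orthogonal complement pointwise.

For an edge $\{u,u'\}$ within $S_1$, the reflection $r_x$ commutes with
$r_{\alpha_u}$ and $r_{\alpha_{u'}}$. Hence
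$\rho(u)\rho(u')=r_{\alpha_u}r_{\alpha_{u'}}$, which has order $\ell(u,u')$.
For an edge $\{v,v'\}$ within $S_2$, each $\beta$ is orthogonal to each
$\gamma$. Hence $\rho(v)\rho(v')$ is the product of the commuting rotations
$r_{\beta_v}r_{\beta_{v'}}$ and $r_{\gamma_v}r_{\gamma_{v'}}$, both of order
$\ell(v,v')$. So the relations within $S_1$ and within $S_2$ hold.

Now let $e=\{u,v\}$ be a cut edge. The pairing between $E_u$ and $E_v$ has
the matrix $G_e$ of \eqref{eq:gram}. By the singular value decomposition,
there are orthonormal bases $p_1,p_2$ of $E_u$ and $q_1,q_2$ of $E_v$ such
that
\[
  B(p_i,q_j)=\delta_{ij}\cos\theta_i .
\]
Then $\rho(u)=r_{p_1}r_{p_2}$ and $\rho(v)=r_{q_1}r_{q_2}$. The space
$U=E_u\oplus E_v$ is the orthogonal sum of the two positive definite planes
$\spn\{p_i,q_i\}$, and so $E=U\oplus U^\perp$. The map $\rho(v)\rho(u)$ is
the identity on $U^\perp$ and rotates the $i$th plane through $\pm2\theta_i$.

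By \eqref{eq:angles}, it follows that $(\rho(v)\rho(u))^{m_e}=1$, so $\rho$
is a representation of $W$. It also follows that the eigenvalues of
$\rho(g_e)$ on $U$ are $m_e$th roots of unity different from $1$. Therefore
$\Av_e$ vanishes on $U$. Since $x\in E_u\subseteq U$, we get $\Av_ex=0$.
This completes the proof of Theorem~\ref{thm:av}\,\eqref{it:av2}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Further counterexamples}

Four is the least number of generators of a counterexample. Indeed, if
$|S|\leq3$, then one side of a dead cut is a single vertex. Taking this side
to be $S_1$, each vertex in $S_2$ lies on at most one cut edge, and
Theorem~\ref{thm:av}\,\eqref{it:av2} applies.

Lemma~\ref{lem:in} only requires that $S_1$ and $S_2$ span connected
subgraphs. We may therefore replace the edges $\{u_1,u_2\}$ and
$\{v_1,v_2\}$ in Figure~\ref{fig:1} by longer paths with arbitrary labels,
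and extend $\chi$ to the new vertices by $-1$ and $1$, respectively. Hence
the conjecture also fails for graphs without triangles.

The cycles in Theorem~\ref{thm:av}\,\eqref{it:av1} are not the only source
of failure. For example, let $S_1=\{u_1,u_2,u_3\}$ and $S_2=\{v_1,v_2\}$,
join any two vertices on the same side by an edge labelled $2$, and add the
five edges
\[
  \ell(u_1,v_1)=\ell(u_2,v_1)=\ell(u_3,v_2)=4,\qquad
  \ell(u_1,v_2)=6,\qquad \ell(u_2,v_2)=8.
\]
Let $\chi$ equal $-1$ on $S_1$ and $1$ on $S_2$. No path of edges labelled
$4$ joins $u_1$ to $v_2$. Let $y\in\BBZ K/I$ be as in the proof of
Theorem~\ref{thm:av}, and set
\[
  g=v_2u_1,\qquad g'=v_2u_2,\qquad h=v_2u_3,\qquad
  \tau=u_1\inverse u_2=(v_1u_1)\inverse(v_1u_2).
\]
The labels $4$ give $hy=-y$ and $\tau y=y$. Because the $u_i$ commute,
\[
  g'=g\tau,\qquad g\inverse=u_1\inverse u_3h\inverse,\qquad
  (g')\inverse=u_1\inverse u_3\tau\inverse h\inverse,
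\]
and so $g'y=gy$ and $(g')\inverse y=g\inverse y$. The label $6$ now gives
$((g')\inverse+1+g')y=0$, while the label $8$ gives
$((g')\inverse+1+g'+(g')^2)y=0$. Hence $y=0$, and
$[\chi]\in\Sigma^1(A)$ by Lemma~\ref{lem:in}, although $\Gamma_\chi$ is
disconnected.

Thus adding the cycle condition to \eqref{eq:conj} does not repair the
conjecture. We do not have a formula for $\Sigma^1(A_\Gamma)$ that covers
every graph excluded from Theorem~\ref{thm:main}\,\eqref{it:true}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
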